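\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Dim}{\operatorname{\underline{dim}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gl}{\mathbf{Gl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kdual}{\mathrm{D}}
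\newcommand{\trc}{\mathrm{t}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\CMon}{\widetilde{\mathrm{Mon}}}
\newcommand{\Gra}[3]{\mathrm{Gr}_{#1}\tbinom{#2}{#3}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Desingularising quiver Grassmannians beyond the gen-finite case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit desingularisations, in any characteristic, for the quiver Grassmannians of a class of modules that we call almost gen-finite. The class contains the gen-finite modules treated by Pressland and Sauter. It also contains every direct sum of a preprojective and a preinjective module over any finite-dimensional algebra, and every module over a tame concealed algebra. In particular, we desingularise all quiver Grassmannians of extended Dynkin quivers. The construction combines subfunctors of Hom-functors with complete collineations, and also applies to all orbit closures over tame concealed algebras.
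\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $\K$. The submodules with dimension vector $d$ of an $A$-module $M$ are the points of a projective scheme, the quiver Grassmannian $\Gra{A}{M}{d}$. This scheme is often singular and reducible, and one would like to resolve its singularities using the representation theory of $A$. By a \emph{desingularisation} of an irreducible variety we mean a projective birational morphism to it from a smooth variety. A desingularisation of a scheme is a disjoint union of desingularisations of its reduced irreducible components.

Cerulli Irelli, Feigin and Reineke \cite{CFR} solved this problem for Dynkin quivers. Their method was extended by Keller and Scherotzke \cite{KS}, and to all representation-finite algebras by Crawley-Boevey and Sauter \cite{CBS}; see \cite{CL,PR} for certain gentle algebras and for cyclic quivers. The most general result known to us is due to Pressland and Sauter \cite[Thm.~1]{PS}. It allows any algebra $A$, and requires $M$ to be \emph{gen-finite}: the category $\gen(M)$ of quotients of the modules $M^r$ should contain only finitely many indecomposables. Dually, it applies when $M$ is cogen-finite.

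These hypotheses can fail as soon as $M$ has summands at both ends of the Auslander--Reiten quiver. For instance, $A\oplus\kdual A$, whose quiver Grassmannians in type $\mathsf A$ include the degenerate flag varieties \cite{CFR0}, satisfies neither of them unless $A$ is representation-finite. Thus they do not cover all representations of even the Kronecker quiver. We replace gen-finiteness by the following weaker condition, in which a subcategory is called \emph{finite} if it has the form $\add E$ for some module $E$.

\begin{dfn}\label{d:agf}
An $A$-module $M$ is \emph{almost gen-finite} if $M=P\oplus G$ with $P\in\add\mcP$ and $G\in\mcG$, where $\mcP$ is a possibly empty union of preprojective components of the Auslander--Reiten quiver, and $\mcG$ is a finite subcategory, closed under quotients, such that
\begin{itemize}
\item[(G1)] no indecomposable in $\mcG$ belongs to $\mcP$, and
\item[(G2)] $\tau^-Y\in\mcG$ for each indecomposable $Y\in\mcG$ with $\Hom_A(\mcP,Y)\neq0$.
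\end{itemize}
\end{dfn}

The case $\mcP=\varnothing$ gives exactly the gen-finite modules.

Our construction runs as follows. We enlarge $\add P$ to a finite subcategory $\mcF\subseteq\add\mcP$, whose right-hand edge is a module $T$ with hereditary endomorphism algebra $H$. Let $Z$ be an irreducible component of $\Gra{A}{M}{d}$, and let $N$ be the quotient of $M$ by a general point of $Z$. To each quotient $V=M/U$ we attach subfunctors
\[F_-\subseteq\Hom_A(-,V)|_{\mcF},\qquad F_+\subseteq\Hom_A(-,V)|_{\mcG}.\]
They are required to have the same dimensions as $\Hom_A(-,N)$, to contain the two components of the projection $P\oplus G\to V$, and to be compatible with each other. These data are not enough to give a smooth space. However, they determine a homomorphism $g\colon F_+(T)\to F_-(T)$ of $H$-modules, which is injective over a general point of $Z$. As a last piece of data we choose a \emph{completion} of $g$, in the sense of complete collineations. We obtain a projective scheme $\fY_N$ with a forgetful map to $\Gra{A}{M}{d}$.

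\begin{mainthm}[Theorem~\ref{t:Gr-smooth} and Corollary~\ref{c:Gr-desing}]\label{m:Gr}
Let $A$ be any finite-dimensional algebra over an algebraically closed field, $M$ an almost gen-finite $A$-module and $d$ a dimension vector. For each irreducible component $Z$ of $\Gra{A}{M}{d}$, the associated scheme $\fY_N$ is smooth, and it has a connected component $\widetilde Z$ mapping birationally onto $Z$. Hence
\[\bigsqcup_Z\widetilde Z\longrightarrow\Gra{A}{M}{d}\]
is a desingularisation.
\end{mainthm}

The extent of the gain is shown by the next result.

\begin{mainthm}[Propositions~\ref{p:PI} and \ref{p:tame}]\label{m:classes}
Besides the gen-finite modules, the following are almost gen-finite:
\begin{itemize}
\item[(1)] every direct sum of a preprojective and a preinjective module, over any finite-dimensional algebra;
\item[(2)] every module over a tame concealed algebra, and in particular every representation of an acyclic extended Dynkin quiver.
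\end{itemize}
\end{mainthm}

Thus Theorem~\ref{m:Gr} applies to all quiver Grassmannians of any connected acyclic quiver that is not wild. For a wild acyclic quiver, Ringel \cite{RiW} has shown that every projective variety is a quiver Grassmannian. So no further connected acyclic quiver can be treated in full without resolving the singularities of all projective varieties over $\K$.

We use no general resolution theorem. In characteristic zero, as in the papers cited above, the interest lies in the explicit moduli description. In contrast to the situation of \cite{PS}, a component $Z$ need not have a dense subset on which the quotients $M/U$ are isomorphic, and we do not present $\widetilde Z$ inside a quiver Grassmannian for a second algebra. We do not claim that $\widetilde Z\to Z$ is an isomorphism over the entire smooth locus.

Omitting the projection from $M$, we obtain a result on orbit closures.

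\begin{mainthm}[cf.\ Theorem~\ref{t:orbit}]\label{m:orbit}
Let $M$ be any module over a tame concealed algebra, with dimension vector $d$. Then the same construction gives a $\Gl_d$-equivariant desingularisation of the orbit closure $\overline{\mcO}_M$.
\end{mainthm}

Orbit closures were desingularised by Reineke \cite{Re} for Dynkin quivers, and by Zwara \cite{Zw} and Pressland--Sauter \cite[Thm.~2]{PS} for gen-finite and cogen-finite modules. The idea of recording a subfunctor of $\Hom_A(-,V)$ comes from \cite{Zw}, and is closely related to the intermediate extensions used in \cite{CFR,KS,CBS,PS}. Complete collineations are classical \cite{Va,Ka}, and similar blow-ups have been applied to Quot schemes of $\PP^1$ \cite{HS}. What is new here is that the two constructions are transverse to one another. We deduce this from (G2) and the Auslander--Reiten formula.

Section~\ref{s:preproj} contains the homological algebra, and Section~\ref{s:complete} treats completions. In Section~\ref{s:orbit} we prove the central smoothness theorem and apply it to orbit closures, turning to quiver Grassmannians in Section~\ref{s:Gr}. Theorem~\ref{m:classes} is proved in Section~\ref{s:agf}, and Section~\ref{s:example} works through an example for the Kronecker quiver.

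The field $\K$ is always algebraically closed, of arbitrary characteristic. Algebras are basic, modules are finite-dimensional left modules, and $\kdual=\Hom_\K(-,\K)$. We put $[X,Y]=\dim\Hom_A(X,Y)$, and write $R_A(d)$ for the scheme of $A$-module structures with dimension vector $d$. Schemes are of finite type over $\K$, their points are closed points, and unadorned tensor products are over $\K$.

\section{Preprojective components}\label{s:preproj}

In this section we construct $\mcF$ and $T$, and prove the surjectivity statement on which transversality will rest. Until the end of Section~\ref{s:Gr}, we fix $M=P\oplus G$, $\mcP$ and $\mcG$ as in Definition~\ref{d:agf}.

A component of the Auslander--Reiten quiver is \emph{preprojective} if it has no oriented cycles and each of its $\tau$-orbits contains a projective module. Predecessors and successors refer to paths, possibly of length zero, in this quiver. We use the following standard fact \cite[Lem.~VIII.2.5]{ASS}, and later its dual.
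\begin{itemize}
\item[(P)] A module $Y$ in a preprojective component has finitely many predecessors, and these include every indecomposable $X$ with $\Hom_A(X,Y)\ne0$.
\end{itemize}
In particular, $\Hom_A(\mcG,\mcP)=0$ by (G1). We also use the functorial Auslander--Reiten formulae \cite[Thm.~IV.2.13]{ASS}
\begin{equation}\label{e:AR}
\Ext^1_A(X,Y)\cong\kdual\underline{\Hom}_A(\tau^-Y,X)\cong\kdual\overline{\Hom}_A(Y,\tau X).
\end{equation}

From a complete set of primitive orthogonal idempotents $e_i$ of $A$, let $e$ be the sum of those with $Ae_i\in\mcP$. By (P), we have $eX=X$ for all $X\in\mcP$. In particular $Ae=eAe$, so $eV$ is a submodule of $V$ for every $A$-module $V$.

Using (P), choose a finite set $\Sigma\subseteq\mcP$, closed under predecessors, which contains
\begin{itemize}
\item the indecomposable summands of $P$ and of $Ae$, and
\item for each injective $I\in\mcP$, the module $I$, the indecomposable summands of $I/\soc I$, and $\tau^-X$ for each non-injective predecessor $X$ of $I$.
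\end{itemize}

\begin{dfn}
Put $\mcF=\add\Sigma$, and let $T$ be the direct sum of the non-injective $X\in\Sigma$ with $\tau^-X\notin\Sigma$. Put $H=\End_A(T)^{\op}$. We denote the functor $\Hom_A(T,-)$, from $A$-modules to $H$-modules, by $X\mapsto\wh X$.
\end{dfn}

The category $\mcF$ is closed under submodules, by (P). We allow $T=0$.

\begin{pro}\label{p:edge}
The module $T$ has the following properties.
\begin{itemize}
\item[(1)] Every object of $\mcF$ has the form $T'\oplus X$ with $T'\in\add T$ and $\wh X=0$. Hence, for $D_0,D_1\in\mcF$, the $H$-modules $\wh D_i$ are projective, and $\Hom_A(D_1,D_0)\to\Hom_H(\wh D_1,\wh D_0)$ is surjective.
\item[(2)] The algebra $H$ is hereditary.
\item[(3)] If $Y\in\mcG$, then $\Ext^1_A(T,Y)=0$, and evaluation is an isomorphism $T\otimes_H\wh Y\to eY$.
\end{itemize}
\end{pro}

\begin{proof}
(1) Let $X\to X'$ be an arrow with $X$ a summand of $T$ and $X'\in\Sigma$. By the choice of $\Sigma$, the module $X'$ is not injective. So there is an arrow $\tau^-X\to\tau^-X'$, which forces $\tau^-X'\notin\Sigma$. Thus $X'$ is a summand of $T$. By (P) and induction on the length of a path, every $X'\in\Sigma$ with $\Hom_A(T,X')\neq0$ is a summand of $T$. The remaining claims follow from Yoneda's lemma.

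(2) Let $X$ be an indecomposable summand of $T$, and let $X'\to X$ be minimal right almost split, so that $X'\in\mcF$. Its kernel is either $0$ or $\tau X$. In the second case $\tau X$ lies in $\Sigma$ and is not a summand of $T$, so $\Hom_A(T,\tau X)=0$. In either case $\wh{X'}$ is isomorphic to the radical of $\wh X$. By (1), the radical of each indecomposable projective $H$-module is therefore projective.

(3) The first claim follows from \eqref{e:AR}, since $\Hom_A(Y,\tau T)=0$. For the second, let $q\colon T_0\to Y$ be a minimal right $\mcF$-approximation, with kernel $T_1\in\mcF$. Its image is $eY$, because $Ae\in\mcF$ and $eT_0=T_0$. We show that $T_0,T_1\in\add T$.

Suppose $X\in\Sigma$ is not a summand of $T$. Let $s\colon X\to X'$ be minimal left almost split, with cokernel $p\colon X'\to X''$. Either $X$ is injective, in which case $X'=X/\soc X$ and $X''=0$, or $X''=\tau^-X\in\Sigma$. In both cases $X',X''\in\mcF$.

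Assume that $i\colon X\to T_0$ is a split monomorphism. By (G1) the map $qi$ factors through $s$, and as $q$ is an approximation, $qi=qhs$ for some $h\colon X'\to T_0$. Then $i-hs$ is a split monomorphism killed by $q$, contradicting minimality. So $X$ is not a summand of $T_0$.

Now take any $j\colon X\to T_1$. Viewed as a map to $T_0$, it equals $hs$ for some $h\colon X'\to T_0$. Since $qhs=0$, the map $qh$ factors through $p$, and so $qh=qh'p$ for some $h'\colon X''\to T_0$. Then $h-h'p$ takes values in $T_1$, and $(h-h'p)s=j$. Hence $j$ is not a split monomorphism, and $X$ is not a summand of $T_1$.

Applying $T\otimes_H-$ to the exact sequence $0\to\wh T_1\to\wh T_0\to\wh Y\to0$ now gives $T\otimes_H\wh Y\cong T_0/T_1\cong eY$.
\end{proof}

Since $\mcG$ is closed under direct sums and quotients, every module $K$ has a largest submodule $\trc K$ belonging to $\mcG$, and $\Hom_A(X,\trc K)=\Hom_A(X,K)$ for $X\in\mcG$. Write $\mcG=\add E$ and $\Gamma=\End_A(E)^{\op}$. We need a variant of a well-known theorem of Auslander.

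\begin{lem}\label{l:Auslander}
If $Y,Y'\in\mcG$ satisfy $[X,Y]=[X,Y']$ for all $X\in\mcG$, then $Y\cong Y'$.
\end{lem}

\begin{proof}
For a morphism $h$ in $\mcG$, the kernel of $\Hom_A(E,h)$ is the projective $\Gamma$-module $\Hom_A(E,\trc\ker h)$. So $\Gamma$ has global dimension at most $2$, and its Cartan matrix is invertible. Hence projective $\Gamma$-modules are determined by their dimension vectors.
\end{proof}

The next result is the only place where (G2) is used.

\begin{pro}\label{p:key}
Let $K$ be any $A$-module. Put $C=\trc K$ and $J=\wh K/\wh C$, and let $\eta\in\Ext^1_H(J,\wh C)$ be the class of $0\to\wh C\to\wh K\to J\to0$. Then for every $Y\in\mcG$, the map
\[\Hom_A(C,Y)\to\Ext^1_H(J,\wh Y),\qquad h\mapsto\wh h_*\eta,\]
is surjective.
\end{pro}

\begin{proof}
We may assume that $Y$ is indecomposable and $\wh Y\ne0$, so that $\tau^-Y\in\mcG$ by (G2). Replacing $K$ by the sum of $C$ and the images of all maps $T\to K$ changes neither $C$ nor $\wh K$. So we may also assume that $Q=K/C$ is generated by $T$. We have $\wh Q=J$, because $\Ext^1_A(T,C)=0$. Since $\Ext^1_A(T,Y)=0$, the functor $\Hom_A(T,-)$ preserves the exactness of every extension of $Q$ by $Y$. The map in the statement therefore factors as
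\[\Hom_A(C,Y)\xrightarrow{\ \Psi\ }\Ext^1_A(Q,Y)\xrightarrow{\ \Phi\ }\Ext^1_H(J,\wh Y),\]
where $\Psi$ is the connecting homomorphism and $\Phi$ applies $\Hom_A(T,-)$.

The image of $\Psi$ is the kernel of $\Ext^1_A(Q,Y)\to\Ext^1_A(K,Y)$. By \eqref{e:AR}, this last map is dual to $\underline{\Hom}_A(\tau^-Y,K)\to\underline{\Hom}_A(\tau^-Y,Q)$, which vanishes because every map $\tau^-Y\to K$ has image in $C$. So $\Psi$ is surjective.

Let $T_0\to Q$ be a right $\add T$-approximation. It is surjective, and its kernel lies in $\mcF$, so has the form $T_1\oplus X$ with $T_1\in\add T$ and $\wh X=0$. Then $0\to\wh T_1\to\wh T_0\to J\to0$ is a projective resolution. Any class in $\Ext^1_H(J,\wh Y)$ is the pushout of this resolution along $\wh\varphi$, for some $\varphi\colon T_1\to Y$. It is thus the image under $\Phi$ of the pushout of $0\to T_1\oplus X\to T_0\to Q\to0$ along $(\varphi,0)$. So $\Phi$ is surjective too.
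\end{proof}

\section{Complete monomorphisms}\label{s:complete}

By Proposition~\ref{p:edge}(2), we may identify $H$ with the path algebra of a quiver. Let $\alpha\le\beta$ be dimension vectors for this quiver. Let $L$ and $W$ be the corresponding standard vector spaces, graded by the vertices, with total dimensions $n$ and $m$. A point $x$ of the vector space $R_H(\alpha)$ is a tuple of endomorphisms $x_a$ of $L$, one for each arrow $a$, each supported in the block prescribed by $a$. We write $L_x$ for the resulting module.

Let $\Mon$ be the variety of triples $(x,y,g)$ with $x\in R_H(\alpha)$, $y\in R_H(\beta)$ and $g\colon L_x\to W_y$ an injective homomorphism.

\begin{dfn}
The variety $\CMon$ of \emph{complete monomorphisms} is the reduced closure of $\Mon$ in
\[R_H(\alpha)\times R_H(\beta)\times\Hom_\K(L,W)\times\prod_{j=1}^n\PP\Hom_\K(\Lambda^jL,\Lambda^jW),\]
where $\Mon$ is embedded by setting $\lambda_j=[\Lambda^jg]$ in the last $n$ factors.
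\end{dfn}

The group $\Gl_\alpha\times\Gl_\beta$ acts on $\CMon$. At each point $(x,y,g,\lambda)$ the map $g$ is a homomorphism $L_x\to W_y$, and $\Mon$ is the open subset where $g$ is injective. The coordinates $u$, $v$, $t$ in the following proof are the usual ones for complete collineations; cf.\ \cite{Va,Ka}.

\begin{pro}\label{p:complete}
The variety $\CMon$ is smooth. Let $\mu\colon\CMon\to R_H(\alpha)$ be the first projection. At any point $(x,y,g,\lambda)$, the image of the differential of $\mu$ contains the kernel of the natural map
\[R_H(\alpha)\to\Ext^1_H(L_x,L_x)\to\Ext^1_H(\ker g,L_x).\]
\end{pro}

\begin{proof}
Order the standard bases of $L$ and $W$ as $l_1,\dots,l_n$ and $w_1,\dots,w_m$, in such a way that $l_i$ and $w_i$ belong to the same vertex for $i\le n$. Let $\mcU\subseteq\CMon$ be the open set on which, for each $j$, the coordinate of $\lambda_j$ with rows and columns $1,\dots,j$ is non-zero. We normalise these coordinates to be $1$.

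On $\mcU\cap\Mon$ the leading principal minors of $g$ are non-zero, so Gaussian elimination gives a unique factorisation $g=v\Delta u$ of the following form. The matrix $u\in\Gl_\alpha$ is upper unitriangular. The matrix $v\in\Gl_\beta$ is lower unitriangular, and agrees with the identity in its last $m-n$ columns. The $m\times n$ matrix $\Delta$ is diagonal, with entries $\Delta_i=t_1\cdots t_i$ for some $t\in(\K^\times)^n$. Put $\xi_a=ux_au^{-1}$ and $\zeta_a=v^{-1}y_av$. The condition $y_ag=gx_a$ becomes $\zeta_a\Delta=\Delta\xi_a$, that is,
\begin{equation}\label{e:chart}
\begin{aligned}
(\zeta_a)_{ij}&=t_{j+1}\cdots t_i\,(\xi_a)_{ij}&&\text{for }j\le i\le n,\\
(\xi_a)_{ij}&=t_{i+1}\cdots t_j\,(\zeta_a)_{ij}&&\text{for }i<j\le n,\\
(\zeta_a)_{ij}&=0&&\text{for }j\le n<i.
\end{aligned}
\end{equation}

Let $\mathbb A$ be the scheme of all $(u,v,t,\xi,\zeta)$ satisfying \eqref{e:chart}, where now $t\in\K^n$ is arbitrary. Each non-trivial equation solves for an entry which occurs in no other equation, so $\mathbb A$ is an affine space. The matrix $\Lambda^j(v\Delta u)/\Delta_1\cdots\Delta_j$ has polynomial entries, and leading entry $1$. Taking it as $\lambda_j$ defines a morphism $\mathbb A\to\mcU$, which identifies the dense open set $t_1\cdots t_n\ne0$ with $\mcU\cap\Mon$.

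For $r,c\geq j$, let $\lambda_j(r,c)$ be the coordinate of $\lambda_j$ with rows $1,\dots,j-1,r$ and columns $1,\dots,j-1,c$. On $\mcU\cap\Mon$ it equals $\sum_{i=j}^nv_{ri}(\Delta_i/\Delta_j)u_{ic}$, and so
\begin{gather*}
u_{jc}=\lambda_j(j,c),\qquad v_{rj}=\lambda_j(r,j),\qquad t_1=g_{11},\\
t_{j+1}=\lambda_j(j+1,j+1)-v_{j+1,j}u_{j,j+1}.
\end{gather*}
These formulae extend the inverse map to a morphism $\mcU\to\mathbb A$. The two morphisms are mutually inverse on dense open subsets of reduced separated schemes, so $\mcU\cong\mathbb A$.

The sets $\mcU$ cover $\CMon$ as the orderings vary. Indeed, any point is the special point of a $\K[[s]]$-valued point whose generic point lies in $\Mon$. Apply Gaussian elimination to the matrix $g(s)$, always choosing a pivot of least valuation. Each pivot pairs basis vectors belonging to the same vertex. We obtain orderings for which $g(s)=v\Delta u$ with $u$, $v$ and $t$ defined over $\K[[s]]$, and the given point lies in the corresponding set $\mcU$. Hence $\CMon$ is smooth.

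Now fix a point of $\mcU$, and let $r\geq0$ be maximal with $t_1\cdots t_r\ne0$. Then $J=\ker g$ is spanned by the vectors $u^{-1}l_j$ with $j>r$. By \eqref{e:chart}, we may change the first $r$ columns of the matrices $\xi_a$ at will, keeping $u$, $v$, $t$ and the other columns fixed, and adjusting $\zeta$ linearly. Thus the image of $d\mu$ contains every tuple in $R_H(\alpha)$ that vanishes on $J$. By equivariance it also contains the tuple $(x_a\varphi-\varphi x_a)_a$, for each graded endomorphism $\varphi$ of $L$.

Finally, if $z\in R_H(\alpha)$ has class zero in $\Ext^1_H(J,L_x)$, then $z_a|_J=x_a\varphi-\varphi x_a|_J$ for some graded linear map $\varphi\colon J\to L$. Extending $\varphi$ to $L$ expresses $z$ as a sum of tuples of the two kinds above.
\end{proof}

A \emph{family} of modules for an algebra over a scheme $B$ is a vector bundle on $B$ with an $\mcO_B$-linear action of the algebra. Let $g\colon L\to W$ now be a homomorphism of families of $H$-modules, with dimension vectors $\alpha\le\beta$.

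\begin{dfn}
A \emph{completion} of $g$ is a tuple $\lambda$ of line subbundles $\lambda_j\subseteq\sHom(\Lambda^jL,\Lambda^jW)$, for $1\le j\le n$, such that in local graded trivialisations of $L$ and $W$ the morphism $(x,y,g,\lambda)$ factors through $\CMon$.
\end{dfn}

By equivariance, the choice of trivialisations does not matter. Completions are thus parametrised by a closed subscheme of a product of projective bundles over $B$. If $B$ is reduced and $g$ is injective in every fibre, then $g$ has exactly one completion.

\section{Hom-bundles and orbit closures}\label{s:orbit}

\subsection{Hom-bundles}
Fix an $A$-module $N$. Let $V$ be a family of $A$-modules with dimension vector $\Dim N$ over a scheme $B$. The following notion goes back to Zwara \cite{Zw}.

\begin{dfn}
Let $\mcC$ be a finite subcategory. A \emph{Hom-bundle} for $V$ on $\mcC$, of type $N$, is a subfunctor $F\subseteq\sHom_A(-,V)|_\mcC$ such that, for each $X\in\mcC$, the sheaf $F(X)$ is a subbundle of $\sHom_\K(X,V)$ of rank $[X,N]$.
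\end{dfn}

All our Hom-bundles will have type $N$. A Hom-bundle is determined by its values on the finitely many indecomposables of $\mcC$. Both $A$-linearity and functoriality are expressed by the vanishing of maps between vector bundles. So Hom-bundles pull back, and are parametrised by a closed subscheme of a product of Grassmann bundles over $B$.

We use the same terms over a noetherian local $\K$-algebra $S$ with residue field $\K$, and denote reduction to $\K$ by a bar. Recall that a map of finite free $S$-modules is a split injection if and only if its reduction is injective.

\begin{lem}\label{l:present}
Let $\mcC$ be $\mcF$ or $\mcG$, and let $F$ be a Hom-bundle on $\mcC$ for a family $V$ over $S$. Then there are $C_0,C_1\in\mcC$, $q\in F(C_0)$ and $\partial\in\Hom_A(C_1,C_0)\otimes S$ inducing an exact sequence
\[0\to\Hom_A(-,C_1)\otimes S\xrightarrow{\ \partial\ }\Hom_A(-,C_0)\otimes S\xrightarrow{\ q\ }F\to0\]
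of functors on $\mcC$. Here $C_1=\ker\bar q$ if $\mcC=\mcF$, and $C_1=\trc\ker\bar q$ if $\mcC=\mcG$, and $\bar\partial$ is the inclusion.
\end{lem}

\begin{proof}
As $\mcC$ is finite, $\bar F$ is generated by one element $\bar q\in\bar F(C_0)$, for some $C_0\in\mcC$. Any lift $q$ generates $F$, by Nakayama's lemma. Let $F_1$ be the kernel of the induced surjection. Since $F$ has free values, so does $F_1$, and $\bar F_1$ is the kernel of $\Hom_A(-,C_0)\to\bar F\subseteq\Hom_A(-,\bar V)$. Thus $\bar F_1=\Hom_A(-,C_1)$ on $\mcC$, with $C_1\in\mcC$ as stated. Lift the inclusion to $\partial\in F_1(C_1)$. The induced map $\Hom_A(-,C_1)\otimes S\to F_1$ is an isomorphism, since its reduction is one and both functors have free values.
\end{proof}

Let $F_+$ be a Hom-bundle on $\mcG=\add E$. We extend it to all $A$-modules $X$ by setting
\[F_+(X)=\Hom_A(X,E)\otimes_\Gamma F_+(E).\]
This commutes with base change. Composition gives a natural map $F_+(X)\to\sHom_A(X,V)$, which need not be injective when $X\notin\mcG$. In particular, we have a sheaf of $A$-modules $V_+=F_+(A)$ with a map $V_+\to V$.

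\begin{lem}\label{l:extend}
For every $A$-module $X$, the sheaf $F_+(X)$ is a vector bundle of rank $[X,\trc N]$. Over a local ring, with a presentation as in Lemma~\ref{l:present}, we have $F_+(X)=\coker\Hom_A(X,\partial)$.
\end{lem}

\begin{proof}
The second claim holds because the tensor product is right exact. Since $\bar\partial$ is injective, this cokernel is free of rank $[X,C_0]-[X,C_1]$. For $X\in\mcG$ the rank is $[X,N]=[X,\trc N]$. Hence $C_0\cong C_1\oplus\trc N$ by Lemma~\ref{l:Auslander}, which gives the rank for all $X$.
\end{proof}

It follows that $F_+(T)$ is a family of $H$-modules with dimension vector $\alpha=\Dim\wh{\trc N}$. If $F_-$ is a Hom-bundle on $\mcF$, then $F_-(T)$ is a family of $H$-modules with dimension vector $\beta=\Dim\wh N\geq\alpha$.

\begin{dfn}\label{d:X}
Let $\fX_N(B)$ be the $B$-scheme of triples $(F_-,F_+,\lambda)$ such that
\begin{itemize}
\item[(X1)] $F_-$ and $F_+$ are Hom-bundles for $V$ on $\mcF$ and $\mcG$ respectively,
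\item[(X2)] the map $F_+(T)\to\sHom_A(T,V)$ takes values in $F_-(T)$, and
\item[(X3)] $\lambda$ is a completion of the resulting map $g\colon F_+(T)\to F_-(T)$.
\end{itemize}
When $B=R_A(\Dim N)$ with its tautological family, we write simply $\fX_N$. We let $\fX_N^\circ\subseteq\fX_N$ be the open subscheme on which $V_+\to V/eV$ is surjective.
\end{dfn}

As (X2) is a closed condition, $\fX_N(B)$ is projective over $B$. Its formation commutes with base change.

\begin{lem}\label{l:generic}
Suppose that $B$ is reduced, and that $[X,V_b]=[X,N]$ for all $b\in B$ and all $X\in\mcF\cup\mcG$. Then $\fX_N(B)\to B$ is bijective, and has a section along which $F_-$ and $F_+$ are the restrictions of $\sHom_A(-,V)$ to $\mcF$ and $\mcG$.
\end{lem}

\begin{proof}
For $X\in\mcF\cup\mcG$, the sheaf $\sHom_A(X,V)$ is the kernel of a map of vector bundles which has constant rank on a reduced scheme. It is therefore a subbundle of $\sHom_\K(X,V)$, with fibres $\Hom_A(X,V_b)$. This gives $F_\pm$ satisfying (X1) and (X2), and over a point $b$ there is no other choice. Over $b$, the functor $F_+$ is represented by $\trc V_b$, so $g$ is the inclusion $\Hom_A(T,\trc V_b)\to\Hom_A(T,V_b)$. Hence $g$ has a unique completion, both over $B$ and over each point.
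\end{proof}

We will combine this lemma with the following observation. If a separated bijective morphism with reduced source has a section, then it is an isomorphism, because the section is a surjective closed immersion.

\subsection{Smoothness}

All of our geometric results are consequences of the next theorem.

\begin{thm}\label{t:smooth}
For every $A$-module $N$, the scheme $\fX_N^\circ$ is smooth.
\end{thm}

\begin{proof}
We verify the infinitesimal lifting criterion. Let $S'\to S$ be a surjection of artinian local $\K$-algebras with residue field $\K$, and let $(V,F_-,F_+,\lambda)$ be an $S$-valued point of $\fX_N^\circ$. Put $L=F_+(T)$ and $W=F_-(T)$. We first lift $F_+$ together with $g$ and $\lambda$, then lift $F_-$, and finally recover a lift of $V$ by gluing.

\emph{Step 1: lifting $F_+$, $g$ and $\lambda$.}
Choose a presentation $(C_0,C_1,q,\partial)$ of $F_+$ as in Lemma~\ref{l:present}, and put $K=\ker\bar q$, so that $C_1=\trc K$. Then $\bar L=\wh C_0/\wh C_1$; write $\pi\colon\wh C_0\to\bar L$ for the projection. Since $\bar W$ embeds in $\Hom_A(T,\bar V)$, the kernel of $\bar g$ is $J=\wh K/\wh C_1$.

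Choose a graded complement to $\wh C_1$ in $\wh C_0$, with a homogeneous basis. Let $\Omega\subseteq\Hom_A(C_1,C_0)$ be the open set of those $h$ for which $\wh h$ is injective, with image complementary to the chosen subspace. For such $h$ the module $\coker\wh h$ inherits a basis, and this defines a morphism $\rho\colon\Omega\to R_H(\alpha)$. Choosing also a homogeneous basis of $W$, we may regard $\partial$ and $(L,W,g,\lambda)$ as an $S$-valued point of
\begin{equation}\label{e:fibre}
\Omega\times_{R_H(\alpha)}\CMon.
\end{equation}

We claim that $\rho$ and $\mu$ are transverse at the underlying closed point. For $h\in\Hom_A(C_1,C_0)$, the class of $d\rho(h)$ in $\Ext^1_H(\bar L,\bar L)$ is that of the cokernel of $\Hom_A(T,\bar\partial+\varepsilon h)$ over $\K[\varepsilon]/(\varepsilon^2)$. Up to sign, this is the pushout of $0\to\wh C_1\to\wh C_0\to\bar L\to0$ along $\pi\wh h$. Its restriction to $J$ is therefore
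\[\pm\pi_*\wh h_*\eta\in\Ext^1_H(J,\bar L),\]
with $\eta$ as in Proposition~\ref{p:key}. By that proposition, the classes $\wh h_*\eta$ exhaust $\Ext^1_H(J,\wh C_0)$. Moreover $\pi_*$ is surjective, since $H$ is hereditary. So the image of $d\rho$ maps onto $\Ext^1_H(J,\bar L)$. By Proposition~\ref{p:complete}, the images of $d\rho$ and $d\mu$ together span $R_H(\alpha)$, as claimed.

Since $\Omega$ and $\CMon$ are smooth, \eqref{e:fibre} is smooth at this point, and so our $S$-valued point lifts to $S'$. We obtain a lift $\partial'$ of $\partial$, a family $W'$ lifting $W$, a homomorphism $g'\colon L'\to W'$ lifting $g$, where $L'=\coker\Hom_A(T,\partial')$, and a completion $\lambda'$ of $g'$ lifting $\lambda$. Put
\[F'_+=\coker\Hom_A(-,\partial'),\qquad V_+'=\coker\partial'.\]
Since $\bar\partial$ is injective, $V'_+$ and the values of $F'_+$ are free over $S'$. Applying Proposition~\ref{p:edge}(3) to $C_0$ and $C_1$ and taking cokernels, we see that evaluation is an isomorphism
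\begin{equation}\label{e:eval}
T\otimes_HL'\xrightarrow{\ \sim\ }eV'_+.
\end{equation}

\emph{Step 2: lifting $F_-$ compatibly with $W'$.}
By Lemma~\ref{l:present}, the functor $F_-$ is presented by some $\delta\in\Hom_A(D_1,D_0)\otimes S$, with $D_i\in\mcF$ and $\bar\delta$ injective. Evaluating at $T$ gives an exact sequence
\[0\to\wh D_1\otimes S\to\wh D_0\otimes S\to W\to0.\]
The $H$-modules $\wh D_i$ are projective by Proposition~\ref{p:edge}(1). So the surjection lifts to a surjection $\wh D_0\otimes S'\to W'$. The kernel of the lift is free over $S'$ and reduces to $\wh D_1\otimes S$. By projectivity again, it is the image of an injection $\omega\in\Hom_H(\wh D_1,\wh D_0)\otimes S'$ lifting $\Hom_A(T,\delta)$.

The $\K$-linear map $\Hom_A(D_1,D_0)\to\Hom_H(\wh D_1,\wh D_0)$ is surjective, and hence split. So $\delta$ has a lift $\delta'$ with $\Hom_A(T,\delta')=\omega$. Put
\[F_-'=\coker\Hom_A(-,\delta')|_\mcF,\qquad V'_-=\coker\delta'.\]
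Again $V_-'$ and the values of $F_-'$ are free over $S'$, and $F'_-(T)=W'$ by construction. Since $eD_i=D_i$, we have $V'_-=F'_-(Ae)$. This is a lift of $F_-(Ae)$, which equals $eV$ because it is a subbundle of $eV$ of full rank.

\emph{Step 3: gluing.}
Using \eqref{e:eval}, $g'$ and evaluation, we obtain a homomorphism
\[eV'_+\cong T\otimes_HL'\longrightarrow T\otimes_HW'\longrightarrow V'_-.\]
Over $S$ it becomes the restriction $eV_+\to eV$ of the natural map $V_+\to V$. Define $V'$ to be the pushout of $V'_+\leftarrow eV'_+\to V'_-$. The exact sequence
\[0\to V'_-\to V'\to V'_+/eV'_+\to0\]
shows that $V'$ is free over $S'$.

Pushouts commute with base change, so there is a natural map $V'\otimes_{S'}S\to V$. It restricts to an isomorphism $V'_-\otimes_{S'}S\to eV$, and on the quotients it induces $V_+/eV_+\to V/eV$. This last map is surjective by the definition of $\fX^\circ_N$. By Lemma~\ref{l:extend} its source has rank $\dim(1-e)\trc N$, which is at most the rank $\dim(1-e)N$ of its target. So it is an isomorphism, and $V'$ is a lift of $V$. Lifting the basis of $V$ makes $V'$ an $S'$-valued point of $R_A(\Dim N)$.

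The natural maps $F'_\pm\to\Hom_A(-,V'_\pm)\to\Hom_A(-,V')$ lift the inclusions of $F_+$ on $\mcG$ and of $F_-$ on $\mcF$. On these categories they are therefore split injections into $\Hom_\K(-,V')$, and (X1) holds. Since the pushout square commutes, the map $L'\to\Hom_A(T,V')$ is the composite of $g'$ with the inclusion of $W'=F_-'(T)$. This gives (X2), and (X3) holds by Step 1. Thus $(V',F'_-,F'_+,\lambda')$ is the required lift.
\end{proof}

\subsection{Desingularisation of orbit closures}

For a tame concealed algebra, every indecomposable projective module lies in the preprojective component. So the next result, together with Proposition~\ref{p:tame}, proves Theorem~\ref{m:orbit}.

\begin{thm}\label{t:orbit}
Let $M$ be almost gen-finite with dimension vector $d$, and assume that $\mcP$ contains all indecomposable projective modules. Then $p\colon\fX_M\to R_A(d)$ restricts, on one connected component of $\fX_M$, to a $\Gl_d$-equivariant desingularisation of $\overline{\mcO}_M$. It is an isomorphism over $\mcO_M$.
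\end{thm}

\begin{proof}
Here $e=1$, so $\fX_M=\fX_M^\circ$ is smooth. Let $B^\circ\subseteq R_A(d)$ be the open set where $[X,V]\le[X,M]$ for all $X\in\mcF\cup\mcG$, and let $B\subseteq B^\circ$ be the reduced closed subscheme where equality holds throughout. The opposite inequalities hold on the image of $p$, so $p$ maps the reduced scheme $p^{-1}(B^\circ)$ to $B$. By Lemma~\ref{l:generic} and the observation following it, this map is an isomorphism.

The orbit $\mcO_M$ is open in $B$ (cf.\ \cite{Bo}). Indeed, $\sHom_A(M,V)$ is a vector bundle on $B$, and $\mcO_M$ is the image of the open subset of its total space consisting of isomorphisms. So $p^{-1}(\mcO_M)\cong\mcO_M$ is an irreducible open subset of the smooth scheme $\fX_M$. Its closure is a $\Gl_d$-stable connected component, which the projective morphism $p$ maps onto $\overline{\mcO}_M$.
\end{proof}

\begin{rem}
In the gen-finite case, the desingularisations have connected fibres \cite{Zw,PS}. This cannot hold in the generality of Theorem~\ref{t:orbit}, since Zwara \cite{ZwK} has found an orbit closure for the Kronecker quiver which is not unibranch.
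\end{rem}

\section{Desingularisation of quiver Grassmannians}\label{s:Gr}

We return to an arbitrary almost gen-finite module $M=P\oplus G$, with no extra assumption on $\mcP$. Let $V$ be the universal quotient of $M$ on $\Gra{A}{M}{d}$. It has dimension vector $d'=\Dim M-d$, and the quotient map has components $\pi_P$ and $\pi_G$, which are sections of $\sHom_A(P,V)$ and $\sHom_A(G,V)$.

\begin{dfn}
For a module $N$ with dimension vector $d'$, let $\fY_N$ be the closed subscheme of $\fX_N(\Gra{A}{M}{d})$ defined by the conditions $\pi_P\in F_-(P)$ and $\pi_G\in F_+(G)$. Write $p\colon\fY_N\to\Gra{A}{M}{d}$ for the projection.
\end{dfn}

\begin{thm}\label{t:Gr-smooth}
The scheme $\fY_N$ is smooth and projective.
\end{thm}

\begin{proof}
It is projective by construction. Let $\fY'\to\fY_N$ be the principal $\Gl_{d'}$-bundle of homogeneous bases of $V$. Over any base, a point of $\fY'$ consists of a point $(V,F_-,F_+,\lambda)$ of $\fX_N$ and a section $(\pi_P,\pi_G)$ of $F_-(P)\oplus F_+(G)$ which is surjective as a map from $M$ to $V$. So $\fY'$ is an open subscheme of a vector bundle over $\fX_N$.

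The image of $\pi_P$ lies in $eV$. The image of $\pi_G$ lies in that of $V_+\to V$, since $\pi_G\in F_+(G)$. Hence $\fY'$ lies over $\fX_N^\circ$. By Theorem~\ref{t:smooth} it is smooth, and therefore so is $\fY_N$.
\end{proof}

Let $Z$ be a reduced irreducible component of $\Gra{A}{M}{d}$. Let $Z^\circ$ be the set of those $U\in Z$ which lie on no other component, and at which $[X,M/U]$ takes its least value on $Z$ for each of the finitely many indecomposable $X\in\mcF\cup\mcG$. By semicontinuity, $Z^\circ$ is non-empty and open in $\Gra{A}{M}{d}$. Put $N=M/U$ for any $U\in Z^\circ$; the scheme $\fY_N$ does not depend on this choice. Let $\widetilde Z$ be the closure of $p^{-1}(Z^\circ)$ in $\fY_N$.

\begin{cor}\label{c:Gr-desing}
The variety $\widetilde Z$ is a connected component of $\fY_N$. The map $p\colon\widetilde Z\to Z$ is a desingularisation, and an isomorphism over $Z^\circ$.
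\end{cor}

\begin{proof}
The open subscheme $p^{-1}(Z^\circ)$ is reduced by Theorem~\ref{t:Gr-smooth}, so it maps to $Z^\circ$ with its reduced structure. Apply Lemma~\ref{l:generic} with $B=Z^\circ$. The resulting section takes values in $\fY_N$, since along it $F_-(P)$ and $F_+(G)$ consist of all homomorphisms. So $p^{-1}(Z^\circ)\to Z^\circ$ is bijective and has a section, and is therefore an isomorphism. Thus $\widetilde Z$ is the closure of an irreducible open subset of a smooth projective scheme. It is consequently a connected component, and its image is the closure $Z$ of $Z^\circ$.
\end{proof}

This completes the proof of Theorem~\ref{m:Gr}. For $\mcP=\varnothing$ we have $\mcF=0$ and $T=0$, so only $F_+$ remains, and we obtain another construction of desingularisations in the setting of \cite[Thm.~1]{PS}. The isomorphism $\Gra{A}{M}{d}\cong\Gra{A^{\op}}{\kdual M}{d'}$ gives the dual statement, which includes the cogen-finite case.

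\begin{cor}
If $\kdual M$ is an almost gen-finite $A^{\op}$-module, then applying the construction to $\kdual M$ gives a desingularisation of $\Gra{A}{M}{d}$.
\end{cor}

\section{Almost gen-finite modules}\label{s:agf}

It remains to prove Theorem~\ref{m:classes}. We call a module preprojective, or preinjective, if each of its indecomposable summands lies in a component of that kind.

\begin{pro}\label{p:PI}
Over any finite-dimensional algebra, a direct sum $M$ of a preprojective and a preinjective module is almost gen-finite.
\end{pro}

\begin{proof}
Let $\mcP$ be the union of all preprojective components. Write $M=P\oplus G$, where $P\in\add\mcP$ and $G$ has no summand in $\mcP$. Then $G$ is preinjective. Let $\mcG$ be the additive closure of the successors of the indecomposable summands of $G$. By the dual of (P), it is finite and closed under quotients. It is also closed under $\tau^-$, and contains no module of $\mcP$.
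\end{proof}

Now let $A$ be tame concealed; this includes the path algebras of acyclic extended Dynkin quivers. We use the following facts from \cite[\S3.1, \S4.3]{RiT}. The Auslander--Reiten quiver consists of a preprojective component $\mcP$ containing all indecomposable projectives, a preinjective component containing all indecomposable injectives, and pairwise orthogonal stable tubes. The direct sums of modules from the tubes, called regular modules, form an exact abelian subcategory in which each indecomposable is uniserial. A tube contains finitely many modules of each regular length, and $\tau^-$ permutes them.

\begin{pro}\label{p:tame}
Every module $M$ over a tame concealed algebra is almost gen-finite, with $\mcP$ the preprojective component.
\end{pro}

\begin{proof}
Let $\ell$ bound the regular lengths of the indecomposable regular summands of $M$. Let $R$ be the direct sum of all modules of regular length at most $\ell$ in the finitely many tubes containing such a summand. Then $\tau^-R\cong R$.

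We first show that $\gen(R)$ contains only finitely many indecomposable preinjective modules $Y$. Only finitely many $Y$ are successors of an injective module. For any other $Y$ we have $\Hom_A(\kdual A,Y)=0$. As $\tau^-$ is an equivalence between the two stable categories \cite[\S IV.2]{ASS}, this gives
\[\Hom_A(R,Y)=\overline{\Hom}_A(R,Y)\cong\underline{\Hom}_A(\tau^-R,\tau^-Y),\]
and hence $[R,Y]\le[R,\tau^-Y]$. Repeated application of $\tau^-$ takes $Y$ to a successor of an injective module, so $[R,Y]$ is bounded on the preinjective component. If $Y\in\gen(R)$, then $\dim Y\le[R,Y]\dim R$ is bounded too. Indecomposable preinjective modules are directing, and so are determined by their dimension vectors \cite[\S IX.1, \S IX.3]{ASS}. The claim follows.

Choose a finite set $\mcI$ of indecomposable preinjective modules, closed under successors, which contains those in $\gen(R)$ and those which are summands of $M$. Let $\mcG$ be the additive closure of $R$ and $\mcI$. It is finite, closed under $\tau^-$, satisfies (G1), and contains every indecomposable summand of $M$ outside $\mcP$.

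To see that $\mcG$ is closed under quotients, let $Y$ be an indecomposable module generated by an object of $\mcG$. If $\Hom_A(\mcI,Y)\ne0$, then $Y\in\mcI$. Otherwise $Y\in\gen(R)$, and so $Y\notin\mcP$ by (P). If $Y$ is preinjective, then it lies in $\mcI$ by construction. If $Y$ is regular, then its regular submodules form a chain, so it is a quotient of a single indecomposable summand of $R$. It then lies in the same tube as that summand and has regular length at most $\ell$, so $Y\in\add R$.
\end{proof}

\section{Example}\label{s:example}

\subsection{A module for the Kronecker quiver}
Let $A$ be the path algebra of $1\rightrightarrows2$. Let $S$ be the simple injective module, and $I$ the indecomposable injective module with dimension vector $(2,1)$. We take $M=A^2\oplus I$. This module is not gen-finite, since it has $A$ as a summand. Nor is it cogen-finite, since $I$ contains each of the indecomposables $R_z$, for $z\in\PP^1$, with dimension vector $(1,1)$. We may use
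\[\mcF=\add A,\qquad T=A,\qquad\mcG=\add(I\oplus S).\]
Then $F_-$ is determined by $V$, and $g$ is the map $V_+\to V$.

Consider the Grassmannian of quotients $V$ of $M$ with dimension vector $(2,1)$. After choosing bases, $V$ is given by a $2\times2$ matrix $\theta$, whose rows are the maps carried by the two arrows. A homomorphism $I\to V$ is a pair $(\chi,s)$, consisting of a $2\times2$ matrix and a scalar, with $\theta\chi=s\cdot1$. Every such $V$ is a quotient of $A^2$. So the bundle of bases over the Grassmannian maps smoothly onto
\[\Xi=\{(\theta,\chi)\mid\theta\chi\text{ is a scalar matrix}\},\]
and we describe the construction on $\Xi$.

There are two irreducible components. The first, $\Xi_1$, consists of the pairs for which $\chi$ and the adjugate $\adj\theta$ are linearly dependent. It is the affine cone over $\PP^1\times\PP^3$, and is singular at the origin. The second, $\Xi_2$, is given by $\theta\chi=0$ and $\det\theta=\det\chi=0$.

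\subsection{Desingularisation of the first component}
Here $N=I$. Thus $F_+(S)=0$, and $F_+(I)$ is a line, spanned by some $(\chi_0,s_0)$ with $\chi_0\ne0$. We have $V_+\cong I$ and $g=(\chi_0,s_0)$.

Conditions (X1) and (X2) alone give the scheme of pairs $(\theta,[\chi_0])$ with $\theta\chi_0$ scalar. This is singular, since it has two components that meet. One is defined by $\theta\in\K\adj\chi_0$, and the other by $\theta\chi_0=0$ and $\det\chi_0=0$. So Theorem~\ref{t:smooth} would be false without (X3).

Only the first of these components meets the locus where $g$ is injective. On it we may write $\theta=\sigma\adj\chi_0$, so that $s_0=\sigma\det\chi_0$. The ideals of minors of $g$ are then generated by $1$, $\det\chi_0$ and $\sigma(\det\chi_0)^2$. They are invertible, so the completion extends over the whole component. The desingularisation of $\Xi_1$ is therefore
\[\{(\theta,\chi,[\chi_0])\mid\adj\theta,\ \chi\in\K\chi_0\},\]
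the total space of $\mcO(-1)^{\oplus2}$ on $\PP^3$.

\subsection{Desingularisation of the second component}
At a general point of $\Xi_2$ we have $V\cong S\oplus R_z$, where $z=\im\theta$ varies over $\PP^1$. So no isomorphism class of quotients is dense in this component. Now $F_+(S)$ is a line $\ell\subseteq\ker\theta$, and $F_+(I)$ consists of the maps with image in $\ell$. Thus $V_+=\ell$, and $g$ is everywhere injective. The desingularisation of $\Xi_2$ is
\[\{(\theta,\chi,\ell)\mid\im\chi\subseteq\ell\subseteq\ker\theta\},\]
a vector bundle of rank $4$ over $\PP^1$.

\end{document}
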